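\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\oB}{\vert_{\partial M}=0}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cV}{{\cal V}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{Gauge independence with gauge dependent\\ boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the zeta-regularized one-loop conformal anomaly of a gauge
theory on a manifold with boundary is invariant under strongly elliptic
deformations of the gauge, although the boundary conditions change with
the gauge. The effective action changes by a finite local term only. The
result covers Yang--Mills theory and Einstein gravity with conformal
boundary conditions. For the Maxwell field in Esposito gauges we compute
the local term in two, three and four dimensions. Contrary to an earlier
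claim, the anomaly is the same in all smooth gauges of this family.
\end{abstract}

\section{Introduction}
One-loop determinants on manifolds with boundary enter the wave function
of the universe, Casimir energies and boundary anomalies. For gauge fields
they are computed in a particular gauge, and the answer should not depend
on this choice. A boundary makes this hard to verify. The standard BRST
invariant boundary conditions \cite{Bar,MS} require the gauge fixing
function to vanish on the boundary, so they vary with the gauge.

Barvinsky \cite{Bar} derived gauge independence for such conditions from
Ward identities, at the level of formal functional traces. Calculations
with the zeta function gave a less clear picture. Esposito, Kamenshchik,
Mishakov and Pollifrone \cite{EKMP} found that the anomaly of the Maxwell
field is gauge dependent on a ball. On a spherical shell it was the same
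in all gauges they could solve, and they posed the general case as an open
problem. Vassilevich \cite{V} showed by the Faddeev--Popov trick \cite{FP}
that two gauges are formally equivalent if they are admissible for the
{\it same} gauge invariant boundary conditions. He also reported that, in
Esposito gauges, where the boundary conditions differ, the anomaly is
gauge dependent in dimensions three and four.

The exact results on regularized determinants known to us do not decide
this question. They concern a constant gauge parameter \cite{Avr}, or a
change of scalar products in which the gauge fixing operator remains
adjoint to the gauge generator \cite{RS}. Related general results are the
locality of the multiplicative anomaly on closed manifolds \cite{KV} and
the trace defect formulas of \cite{Gr}.

In this paper we remove the requirement that the boundary conditions
coincide, and we work with regularized determinants throughout. We prove
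an exact formula for the gauge variation of the heat trace. It implies
that the anomaly is gauge independent in every dimension, and that the
variation of the effective action is local. The proof combines Ward
identities, used as in \cite{Bar} but extended to the resolvent, with the
idea of Ray and Singer \cite{RS} of writing a variation as a derivative in
proper time. Section 2 contains the criteria, the theorem and its proof.
In Section 3 we treat vector fields and gravity, correct the claim of
\cite{V}, and explain the results of \cite{EKMP}. Geometric notation and
the necessary heat kernel coefficients are given in the Appendix.

\section{General gauge theories}
Let $M$ be a compact connected Riemannian manifold of dimension $m$ with
smooth non-empty boundary. Gauge parameters $\xi$ and fluctuations $\Phi$
are sections of real vector bundles $V_0$ and $V_1$. The bundles carry
non-degenerate symmetric fibre forms, which may be indefinite. We denote
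the integrated bilinear forms by $(\cdot,\cdot)$, and transposition of
bounded operators by a superscript $t$. The quadratic action is given by a
second order operator $H$, and the gauge generator is a first order
operator $G$. The background is on shell, so that $HG=0$. All coefficients
are smooth up to the boundary.

A gauge is a first order differential operator $\chi$ from $V_1$ to $V_0$.
Gauge fixing constants are absorbed in $\chi$. With $\tilde\chi$ its
formal transpose, the field and ghost operators are
\begin{equation}
P=H+\tilde\chi\chi ,\qquad Q=\chi G .
\end{equation}
We impose local boundary conditions
\begin{equation}
\cB\Phi\oB ,\qquad \Pi\chi\Phi\oB ,\qquad \cB_\xi\xi\oB . \label{bc}
\end{equation}
Here $\Pi$ is a projector on $V_0\vert_{\partial M}$, and the ghost
conditions include $\Pi\xi\oB$. The operators $\cB$, $\cB_\xi$ and $\Pi$
are fixed, but the second condition in (\ref{bc}) depends on the gauge.
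Let $\cV$ be the space of smooth fields obeying the first condition only,
and $\cG$ the space of smooth ghosts obeying the third. Our criteria are
as follows.

(i) {\it Gauge invariance}. $G\cG\subset\cV$, and
$(H\Phi,\Psi)=(\Phi,H\Psi)$ on $\cV$.

(ii) {\it Compatibility}. $(\chi\Psi,\eta)=(\Psi,\tilde\chi\eta)$ whenever
$\Psi\in\cV$ and $\Pi\eta\oB$. This is automatic for Dirichlet ghosts,
$\Pi=1$.

(iii) {\it Strong ellipticity}. For $D=P$ and $D=Q$, the leading symbol of
$D+\lambda$ is invertible when ${\rm Re}\,\lambda\ge0$ and
$(k,\lambda)\ne0$. For such $\lambda$ and tangential momenta $k$, the
leading order problem with coefficients frozen at a boundary point has a
unique decaying solution on the half-line for any boundary data.

We use the following standard consequences of (iii) \cite{ell,Gil,BFK}.
For large $\lambda$ the inhomogeneous boundary problem for $D+\lambda$
defines an isomorphism on the Sobolev space $H^2$, and smooth data give
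smooth solutions. For a differential operator $F$ of order $p$, the trace
norms of $Fe^{-tD}$ and of its $t$-derivative are at most $Ct^{-C}e^{Ct}$,
and
\begin{equation}
\Tr(Fe^{-tD})\sim\sum_{n\ge-p}a_n(F,D)\,t^{(n-m)/2},\qquad t\to+0 .
\label{asym}
\end{equation}
There are no logarithms in (\ref{asym}). The $a_n$ are integrals of local
densities over $M$ and $\partial M$, and the volume densities vanish for
odd $n$. The zeta determinant $\det(D+\lambda)$ extends to an entire
function of $\lambda$, which vanishes on the spectrum of $-D$ with the
algebraic multiplicities. In smooth families the estimates are locally
uniform and the determinants are smooth.

The conformal anomaly, with zero modes included, is the coefficient
$\cA=a_m(1,P)-2a_m(1,Q)$ of $t^0$ in
\begin{equation}
\Theta(t)=\Tr e^{-tP}-2\Tr e^{-tQ}.
\end{equation}

Following \cite{V}, we call $\chi$ {\it admissible} if $Q$ is invertible.
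We shall see that every gauge class of solutions of $H\Phi=0$ in $\cV$
then contains exactly one zero mode of $P$. Fix a basis of these classes,
let $\phi_a$ be the corresponding zero modes, and put
$N_{ab}=(\phi_a,\phi_b)$. If the fibre form is indefinite, we include
$\det N\ne0$ in the definition of admissibility. The path integral, with
the usual measure on zero modes, is
\begin{equation}
Z=\vert\det N\vert^{1/2}\,({\det}'P)^{-1/2}\det Q . \label{Z}
\end{equation}

Consider a smooth family of gauges $\chi_u$, $0\le u\le1$, and denote
$\partial_u$ by a dot. Define
\begin{equation}
K=G-\tilde\chi ,\qquad
T(t)=\Tr\Big(\dot\chi\int_0^te^{-(t-s)P}Ke^{-sQ}\,ds\Big). \label{T}
\end{equation}
The integral is the off-diagonal block of a heat operator, so that
\begin{equation}
T(t)=\Tr\left[\begin{pmatrix}0&0\\ \dot\chi&0\end{pmatrix}
e^{-t{\cal D}}\right],\qquad
{\cal D}=\begin{pmatrix}P&-K\\0&Q\end{pmatrix}. \label{tri}
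\end{equation}
Since $K$ has order at most one, $\cal D$ with the conditions (\ref{bc})
is again strongly elliptic. By (\ref{asym}),
\begin{equation}
T(t)\sim\sum_n\tau_n\,t^{(n-m)/2} \label{tau}
\end{equation}
with local coefficients $\tau_n$.

\medskip\noindent
{\bf Theorem.} {\it Let the gauges $\chi_u$ satisfy {\rm (i)--(iii)}. Then
for all $t>0$
\begin{equation}
\partial_u\Theta(t)=2t\,\partial_tT(t), \label{main}
\end{equation}
and the anomaly $\cA$ does not depend on $u$. If the gauges are also
admissible, then
\begin{equation}
\partial_u\ln Z=-\tau_m . \label{dZ}
\end{equation}
Thus $\ln Z$ changes by a local functional, which for odd $m$ is a
boundary integral.}

\medskip\noindent
{\it Proof.} We proceed in four steps. Put $R_1=(P+\lambda)^{-1}$ and
$R_0=(Q+\lambda)^{-1}$, with $\lambda$ large and positive.

{\it 1. Variation of the resolvent.} If $\Phi$ obeys (\ref{bc}) and
$\Psi\in\cV$, then (ii) gives
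\begin{equation}
(P\Phi,\Psi)=(H\Phi,\Psi)+(\chi\Phi,\chi\Psi). \label{form}
\end{equation}
Take $\Phi=R_1(u)f$ and $\Psi=R_1(v)g$ with smooth $f$, $g$. These fields
obey different boundary conditions, but both lie in $\cV$. Apply
(\ref{form}) in each of the two gauges and subtract. The terms with $H$
cancel by (i), and
\begin{equation}
(f,R_1(v)g)-(R_1(u)f,g)=(\chi_u\Phi,\chi_u\Psi)-(\chi_v\Phi,\chi_v\Psi).
\label{uv}
\end{equation}
For $u=v$ this says that $R_1^t=R_1$. The map $R_1(u):L^2\to H^2$ is
smooth in $u$, because it is obtained by inverting a smooth family of
isomorphisms. Differentiating (\ref{uv}) at $v=u$ we find
\begin{equation}
\dot R_1=-X\dot\chi R_1-(X\dot\chi R_1)^t,\qquad X=(\chi R_1)^t .
\label{dR}
\end{equation}
This formula includes the variation of the boundary conditions. The ghost
conditions are fixed, so $\dot R_0=-R_0\dot\chi GR_0$.

{\it 2. The Ward identity.} Put $\Psi=G\xi$ with $\xi\in\cG$ in
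(\ref{form}). By (i) and $HG=0$,
\begin{equation}
(P\Phi,G\xi)=(\chi\Phi,Q\xi). \label{W0}
\end{equation}
Also $(\chi\Phi,\xi)=(\Phi,\tilde\chi\xi)$ by (ii). Hence
\[
((P+\lambda)\Phi,G\xi)=(\chi\Phi,(Q+\lambda)\xi)+\lambda(\Phi,K\xi).
\]
Taking $\Phi=R_1f$ and $\xi=R_0\eta$ with arbitrary smooth $f$ and $\eta$,
we obtain
\begin{equation}
X=GR_0-\lambda R_1KR_0 . \label{W}
\end{equation}

{\it 3. The heat trace.} Choose an integer $q>m/2+1$. A product of bounded
operators containing at least $q-1$ resolvents is of trace class, so the
traces below may be differentiated and cyclically permuted. We have
$(-\partial_\lambda)^qX=q!\,R_1^qX$. Step 1 therefore gives
\begin{align*}
(q-1)!\,\partial_u\Tr R_1^q&=-2\,q!\,\Tr(\dot\chi R_1^qX)
=-2\Tr[\dot\chi(-\partial_\lambda)^qX],\\
(q-1)!\,\partial_u\Tr R_0^q&=-q!\,\Tr(\dot\chi GR_0^{q+1})
=-\Tr[\dot\chi(-\partial_\lambda)^q(GR_0)].
\end{align*}
Subtract twice the second line from the first and use (\ref{W}):
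\begin{equation}
\partial_u\int_0^\infty t^{q-1}e^{-\lambda t}\,\Theta\,dt
=2\Tr[\dot\chi(-\partial_\lambda)^q(\lambda R_1KR_0)]. \label{Lap}
\end{equation}
The operator $R_1KR_0$ is the Laplace transform of the integral in
(\ref{T}), and $(-\partial_\lambda)^q(\lambda e^{-\lambda t})
=-\partial_t(t^qe^{-\lambda t})$. For large enough $q$ we may integrate by
parts, and the right hand side of (\ref{Lap}) becomes
$2\int_0^\infty t^qe^{-\lambda t}\partial_tT\,dt$. Integrate over $u$ from
$0$ to $v$. Uniqueness of the Laplace transform gives
\[
\Theta_v(t)-\Theta_0(t)=2t\,\partial_t\int_0^vT\,du ,
\]
which is (\ref{main}). A non-zero constant term on the left would produce
a term $\ln t$ in $\int_0^vT\,du$. This contradicts (\ref{tau}), so $\cA$
is constant.

{\it 4. The determinants.} Let
$Z(\lambda)=\det(P+\lambda)^{-1/2}\det(Q+\lambda)$. For large $\lambda$,
\[
\ln Z(\lambda)=\frac12\,\partial_s\Big[\frac1{\Gamma(s)}
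\int_0^\infty t^{s-1}e^{-\lambda t}\,\Theta\,dt\Big]_{s=0}.
\]
Put $I(s)=\int_0^\infty t^{s-1}e^{-\lambda t}\,T\,dt$. By (\ref{tau}) it
continues meromorphically with simple poles. Its residue at $s=0$ is the
polynomial $\tau(\lambda)=\sum_{k\ge0}(-\lambda)^k\tau_{m-2k}/k!$. Insert
(\ref{main}) and integrate by parts at large ${\rm Re}\,s$:
\begin{equation}
\partial_u\ln Z(\lambda)
=\partial_s\Big[\frac{\lambda I(s+1)-sI(s)}{\Gamma(s)}\Big]_{s=0}
=\lambda y(\lambda)-\tau(\lambda), \label{Zl}
\end{equation}
where $y=\partial_s[I(s+1)/\Gamma(s)]_{s=0}$. For large $q$,
\begin{equation}
\partial_\lambda^qy=\int_0^\infty(-t)^qe^{-\lambda t}\,T\,dt
=\Tr[\dot\chi\,\partial_\lambda^q(R_1KR_0)]. \label{y}
\end{equation}
The left hand side of (\ref{Zl}) is meromorphic in $\lambda$ on the whole
plane. Hence so is $y$, and (\ref{y}) relates it to the resolvents near
$\lambda=0$.

Now let $Q$ be invertible. If $P\phi=0$, then (\ref{W0}) gives
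$\chi\phi=0$, and thus $H\phi=0$. Conversely, if $\Phi\in\cV$ and
$H\Phi=0$, then $\phi=\Phi-GQ^{-1}\chi\Phi$ is the unique zero mode in the
class of $\Phi$. So $h=\dim\ker P$ does not depend on $u$, and
\begin{equation}
\dot\phi_a=-GQ^{-1}\dot\chi\phi_a . \label{dphi}
\end{equation}
Since $P$ is symmetric and $\det N\ne0$, there are no Jordan blocks at
zero. The singular part of $R_1$ at $\lambda=0$ is then
$\lambda^{-1}N^{ab}\phi_a(\phi_b,\cdot)$, where $N^{ab}$ is the inverse
matrix. By (\ref{y}), $y$ has at most a simple pole there, with residue
\[
N^{ab}(\phi_b,KQ^{-1}\dot\chi\phi_a)=-N^{ab}(\phi_b,\dot\phi_a)
=-\tfrac12\,\partial_u\ln\vert\det N\vert .
\]
Here we used (\ref{dphi}) and
$(\phi_b,\tilde\chi\xi)=(\chi\phi_b,\xi)=0$ for $\xi\in\cG$. Finally,
$\lambda^{h/2}Z(\lambda)$ is regular at $\lambda=0$, with value
$({\det}'P)^{-1/2}\det Q$. The limit $\lambda\to0$ of (\ref{Zl}) is
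therefore (\ref{dZ}). This completes the proof.

\medskip
Gauge invariant correlators at separated points need no regularization,
and the usual argument applies to them. Take admissible gauges, and
sources $j$, $j'$ orthogonal to all solutions of $H\Phi=0$ in $\cV$. If
$P\Phi=j$, then (\ref{W0}) gives $\chi\Phi=0$, so $H\Phi=j$. The fields
obtained in two gauges differ by a solution of the homogeneous equation,
and $(j',\Phi)$ is the same in both.

\section{Three examples}
\subsection{Vector fields in general linear gauges}
Consider Maxwell theory, or Yang--Mills theory with a compact group on an
on-shell background. Then $G=\nabla$ is the background covariant
derivative. Let
\begin{equation}
\chi A=-(a^{\mu\nu}\nabla_\mu A_\nu+B^\nu A_\nu), \label{gen}
\end{equation}
where $a^{\mu\nu}(x)$ is any positive definite symmetric tensor and the
$B^\nu(x)$ are arbitrary endomorphisms of the adjoint bundle. We impose
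the magnetic boundary conditions
\begin{equation}
A_i\oB ,\qquad \chi A\oB ,\qquad \xi\oB . \label{mag}
\end{equation}
Here $\Pi=1$, so (ii) holds. Criterion (i) holds because $\nabla_i\xi$
vanishes on the boundary, and the surface term in Green's formula for $H$
is proportional to the tangential components of the fields.

The leading symbol of $P$ is the quadratic form
$\vert k\wedge A\vert^2+\vert a^{\mu\nu}k_\mu A_\nu\vert^2$, which is
positive definite. For a decaying solution of the frozen homogeneous
problem on the half-line, integration by parts gives
\begin{equation}
\Vert dA\Vert^2+\Vert\chi A\Vert^2+\lambda\Vert A\Vert^2=0 .
\end{equation}
If $\lambda\ne0$ and ${\rm Re}\,\lambda\ge0$, then $A=0$. If $\lambda=0$
and $k\ne0$, then $A=d\xi$ with decaying $\xi$. The condition $A_i=0$
makes $\xi$ vanish at the boundary, and
$a^{\mu\nu}\partial_\mu\partial_\nu\xi=0$ forces $\xi=0$. There are as
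many boundary conditions as field components, so uniqueness implies
existence. The ghost problem is a Dirichlet problem with positive scalar
symbol. This proves (iii).

The family (\ref{gen}) is convex. Hence {\it all gauges {\rm (\ref{gen})}
give the same anomaly, in any dimension and for any geometry}. In Maxwell
theory $Q$ is a scalar operator with no zero order term, and the maximum
principle makes it invertible. So (\ref{dZ}) also holds on the whole
family. The two-point function of $F_{\mu\nu}$ at separated points is the
same in all these gauges.

For the Maxwell field the same verification works for the electric
conditions $A_m=F_{mi}=\nabla_m\xi=0$ on $\partial M$, with $\Pi=0$,
provided $a^{mi}\oB$. The constant ghost mode does not affect the
statement about $\cA$.

Both families studied in \cite{V} are of the form (\ref{gen}). So are the
gauges with parameters $\gamma_1,\gamma_2,\gamma_3,\alpha$ on the
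spherical shell in \cite{EKMP}, in the range $\gamma_1\gamma_3<0$ where
their ghost operator is elliptic. For these gauges this settles the
problem posed there, with both types of boundary conditions.

\subsection{Esposito gauges}
Consider the Maxwell field with the conditions (\ref{mag}) and
\begin{equation}
\chi A=-(\nabla^\mu+B^\mu)A_\mu . \label{Eg}
\end{equation}
The metric may be curved, and $B$ need not be normal to the boundary. Both
$P$ and $Q$ are of Laplace type. Their connections and endomorphisms,
given in \cite{V} for flat space, are
\begin{align}
\omega_\mu^{ab}&=\tfrac12(e^a_\mu B^b-e^b_\mu B^a),\qquad
\omega^{gh}_\mu=\tfrac12B_\mu ,\qquad
E^{gh}=-\tfrac12\nabla\cdot B-\tfrac14B^2,\nonumber\\
E_{ab}&=-{\rm Ric}_{ab}+\tfrac12(\nabla_aB_b+\nabla_bB_a)
+\tfrac14\big(\delta_{ab}B^2+(m-6)B_aB_b\big). \label{E}
\end{align}
The boundary conditions are mixed. The projector $\Pi_N$ selects $A_m$,
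and $S=(B_m-L)\Pi_N$.

Let $W=\ln Z(B)-\ln Z(0)$, where $B=0$ is the Lorentz gauge. We claim
that, exactly,
\begin{align}
m=2:\qquad W&=\frac1{8\pi}B^2[M],\label{W2}\\
m=3:\qquad W&=-\frac1{64\pi}(2B_iB_i+B_m^2)[\partial M],\label{W3}\\
m=4:\qquad W&=\frac1{16\pi^2}\big(w[M]+w_\partial[\partial M]\big),
\label{W4}
\end{align}
where
\begin{align*}
w&=-\tfrac1{12}\nabla_\mu B_\nu\nabla^\mu B^\nu-\tfrac14{\rm Ric}(B,B)
+\tfrac1{12}{\cal R}B^2-\tfrac14B^2\,\nabla\cdot B-\tfrac1{12}(B^2)^2,\\
w_\partial&=-\tfrac12B_i\nabla_mB_i-\tfrac16B_m\nabla_mB_m
+\tfrac16LB_iB_i-\tfrac1{15}LB_m^2 .
\end{align*}

To derive these formulas, put $C=\dot B$. The operator $K$ is
multiplication by $B$, and $\dot\chi A=-C\cdot A$. By (\ref{dZ}),
$\dot W$ is the coefficient $\tau_m$ of the Appendix evaluated with
$FA=C\cdot A$. Equations (\ref{W2}) and (\ref{W3}) follow at once from
(\ref{t2}) and (\ref{t3}). For $m=4$ we need the derivatives taken with
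the connections (\ref{E}):
\begin{align*}
K_{a;\mu}&=\nabla_\mu B_a+\tfrac12\delta_{a\mu}B^2-B_aB_\mu ,\\
F_{a;\mu}&=\nabla_\mu C_a+\tfrac12\delta_{a\mu}B\cdot C
+\tfrac12(B_\mu C_a-B_aC_\mu).
\end{align*}
Substitute them in (\ref{t4}). The terms bilinear in $B$ and $C$ are the
$u$-derivatives of $w_\partial$ and of the quadratic part of $w$. The
quartic terms add up to $-\frac13B^2\,B\cdot C$, the derivative of the
last term of $w$. The cubic volume terms are
\[
-\tfrac14\partial_u(B^2\,\nabla\cdot B)+\tfrac16\nabla\cdot Y,\qquad
Y=(B\cdot C)B+B^2C .
\]
The cubic boundary terms add up to $\frac16Y_m$. The two contributions of
$Y$ cancel, because $(\nabla\cdot Y)[M]=-Y_m[\partial M]$. Integration
over $u$ gives (\ref{W4}).

These results have three consequences.

{\it 1. The anomaly.} By Section 3.1, $\cA$ does not depend on $B$. Since
\cite{V} states the opposite for $m=3,4$, we check the case $m=3$
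directly. As in that paper, take $M$ flat and $B=b\,e_m$ on the boundary.
With $b'=\nabla_mB_m$ we have there
\begin{gather*}
\tr(\psi E)=b'+bL-b^2,\qquad
\tr(\psi_{:i}\psi_{:i})=8(L_{ij}-\tfrac12b\delta_{ij})
(L_{ij}-\tfrac12b\delta_{ij}),\\
E^{gh}=-\tfrac12(b'-bL)-\tfrac14b^2 .
\end{gather*}
For the photon, the $B$-dependent part of the trace in (\ref{a3}) is
\[
96(b'+bL-b^2)+96bL+192(b^2-2bL)+96bL-48b^2=96b'-96bL+48b^2 .
\]
For the ghost it is $-96E^{gh}$, which is one half of this. The two cancel
in $\cA$.

{\it 2. Fixed boundary conditions.} The condition $\chi A\oB$ cannot be
replaced by a gauge independent one at no cost. If we keep the relative
conditions, $S=-L\Pi_N$, in the gauge (\ref{Eg}), then (\ref{a2}) and
(\ref{a3}) show that $\cA$ changes by
\[
-\frac1{2\pi}B_m[\partial M]\quad(m=2),\qquad
\frac1{16\pi}(3LB_m-2B_m^2)[\partial M]\quad(m=3).
\]
Here gauge dependence comes from holding the boundary conditions fixed.

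{\it 3. The ball.} The gauges of \cite{EKMP} on a flat four-ball of radius
$\rho$ have $B=\beta\,dr/r$, which is singular at the centre. Let $B_1$ be
any smooth field equal to $B$ for $r\ge1$, and put
$B_\epsilon(x)=\epsilon^{-1}B_1(x/\epsilon)$ with $\epsilon<\rho$. For
every $\epsilon$ the anomaly has its Lorentz gauge value $-31/90$
\cite{EKMP}. For $r>\epsilon$,
\[
w=-\big(\tfrac13\beta^2+\tfrac12\beta^3+\tfrac1{12}\beta^4\big)r^{-4}.
\]
The core and the boundary contribute to $W$ constants independent of
$\epsilon$ and $\rho$. Hence
\begin{equation}
\ln Z=-\frac{31}{90}\ln\rho
-\frac{\beta^4+6\beta^3+4\beta^2}{96}\ln\frac\rho\epsilon+{\rm const}.
\label{ball}
\end{equation}
Mode summation in the singular gauge gave the value
\begin{equation}
-\frac8{45}-\frac1{96}(\beta+2)(\beta^3+4\beta^2-4\beta+8) \label{ekmp}
\end{equation}
for the anomaly. This is eq.~(4.24) of the second paper in \cite{EKMP},
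whose parameter is $-\beta/3$. (For $-3<\beta<-1$ that equation has an
extra term, because one mode is discarded at the origin.) Expanding
(\ref{ekmp}) gives exactly the total coefficient of $\ln\rho$ in
(\ref{ball}). The gauge dependent polynomial found on the ball is thus the
coefficient of the logarithmic divergence of $W$ at the singular point.
The agreement is also an independent check of $w$.

\subsection{Gravity with conformal boundary conditions}
Let $m\ge3$ and ${\rm Ric}=\Lambda g$. The fields are symmetric tensors
$h$, with the indefinite fibre form
$\frac12(h_{\mu\nu}h'^{\mu\nu}-\frac12\tr h\,\tr h')$. We have
$(G\xi)_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu$, and $H$ is twice
the linearization of ${\rm Ric}-\Lambda g$. The de Donder operator
$(\chi_Dh)_\nu=-\nabla^\mu h_{\mu\nu}+\frac12\nabla_\nu\tr h$ is the
formal transpose of $G$. Consider the convex family
\begin{equation}
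\chi=c(x)\chi_D+B , \label{gg}
\end{equation}
where $c>0$ and $B$ is any bundle map from $V_1$ to $V_0$. We fix the
conformal class of the boundary metric $\gamma$ and the mean curvature
\cite{And,Wit}. On $\partial M$ the conditions (\ref{bc}) read
\begin{equation}
h_{ij}=\varphi\gamma_{ij},\qquad \delta_hL=0,\qquad \chi h=0,\qquad
\xi=0 , \label{cbc}
\end{equation}
with $\varphi$ unconstrained. Criterion (ii) is automatic.

Diffeomorphisms fixing the boundary pointwise preserve $\gamma$ and $L$,
so $G\cG\subset\cV$. The second variation of the Einstein action with the
Gibbons--Hawking term shows that $(Hh,h')-(h,Hh')$ is proportional to the
boundary integral of
\[
h'_{ij}\,\delta_hp^{ij}-h_{ij}\,\delta_{h'}p^{ij},\qquad
p^{ij}=\sqrt\gamma\,(L^{ij}-L\gamma^{ij}).
\]
On $\cV$ one has $h'_{ij}\delta_hp^{ij}
=\frac12(m-3)\varphi\varphi'\gamma_{ij}p^{ij}$, which is symmetric. This
proves (i); see also \cite{Wit}.

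Ellipticity at $\lambda=0$ in the de Donder gauge is due to Anderson
\cite{And}. We need it for all ${\rm Re}\,\lambda\ge0$. With frozen
coefficients $P=H+c^2G\chi_D$, $\chi_DH=0$ and $\chi_DG=-\partial^2$. If
$(P+\lambda)h=0$, then $(-c^2\partial^2+\lambda)\chi_Dh=0$. This forces
$\chi_Dh=0$, both for plane waves and for decaying solutions obeying
(\ref{cbc}). It follows that $(-\partial^2+\lambda)h=0$, which excludes
plane waves. On the half-line $h$ is proportional to
$\exp(ik_jx_j-\kappa x_m)$, with $\kappa^2=k^2+\lambda$ and
${\rm Re}\,\kappa>0$. The conditions $\delta_hL=0$ and $\chi_Dh=0$ become
\begin{gather*}
(m-1)\kappa\varphi+2ik_jh_{jm}=0,\qquad
(m-1)\kappa\varphi+2ik_jh_{jm}=\kappa h_{mm},\\
2\kappa h_{jm}=i(3-m)k_j\varphi .
\end{gather*}
They give $h_{mm}=0$ and $[(m-1)\lambda+2(m-2)k^2]\varphi=0$. The bracket
does not vanish, so $h=0$. There are $m(m+1)/2$ conditions, as many as
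field components, and $Q$ is a Dirichlet operator with symbol $ck^2$. This
proves (iii).

Hence {\it the one-loop anomaly of Einstein gravity with the conditions
{\rm (\ref{cbc})} is the same in all gauges {\rm (\ref{gg})}}. Since (iii)
is an open condition, arbitrary small changes of the leading symbol of
$\chi$ are allowed too. Equation (\ref{dZ}) holds along every admissible
path.

\section{Conclusions}
Two gauges need not share their boundary conditions to describe the same
one-loop physics. It suffices that they are joined by a strongly elliptic
family in which only the condition $\Pi\chi\Phi\oB$ varies. The anomaly is
then constant. For admissible gauges the regularized effective actions
differ by the local term $\int\tau_m\,du$, which a finite counterterm
removes. This term is invisible to formal arguments, and
(\ref{W2})--(\ref{W4}) show that it is in general non-zero.

The proof is restricted to one loop, to on-shell backgrounds and to smooth
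first order gauges. It does not cover the Coulomb and axial limits, or
gravity with fixed boundary metric, where strong ellipticity fails
\cite{AE}.

\section*{Appendix: The off-diagonal heat kernel coefficients}
Let $e_m$ be the inward unit normal and $e_i$ an orthonormal frame on
$\partial M$. We set $\nabla_ie_m=-L_{ij}e_j$ and $L=L_{ii}$, so that
$L=m-1$ on the unit ball. The scalar curvature $\cal R$ is positive on
spheres. The symbols $[M]$ and $[\partial M]$ stand for integration.

Let $P=-(D^\mu D_\mu+E)$ carry the mixed conditions $\Pi_D\Phi\oB$ and
$(D_m+S)\Pi_N\Phi\oB$, and put $\psi=\Pi_N-\Pi_D$. A semicolon denotes the
full covariant derivative, and a colon its tangential counterpart. For
flat $M$ one has \cite{BG}
\begin{align}
a_2(1,P)&=(4\pi)^{-m/2}\tr\{E[M]+(\tfrac13L+2S)[\partial M]\},
\label{a2}\\
a_3(1,P)&=\tfrac1{384}(4\pi)^{-(m-1)/2}\tr\{96\psi E+96SL+192S^2
-12\psi_{:i}\psi_{:i}\nonumber\\
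&\qquad+(13\Pi_N-7\Pi_D)L^2+(2\Pi_N+10\Pi_D)L_{ij}L_{ij}\}[\partial M].
\label{a3}
\end{align}

Let $Q$ be a Laplace type operator with endomorphism $E^{gh}$ and
Dirichlet conditions. Let $K:V_0\to V_1$ and $F:V_1\to V_0$ be bundle
maps, and define $T$ by (\ref{T}) with $F$ in place of $\dot\chi$. On any
$M$ the first coefficients in (\ref{tau}) are
\begin{align}
\tau_2&=(4\pi)^{-m/2}\tr(FK)[M],\label{t2}\\
\tau_3&=-(4\pi)^{-(m-1)/2}
\tr\{F(\tfrac14\Pi_D+\tfrac18\Pi_N)K\}[\partial M],\label{t3}\\
\tau_4&=(4\pi)^{-m/2}\tr\Big\{\big(-\tfrac16F_{;\mu}K_{;\mu}
+\tfrac12FEK+\tfrac12FKE^{gh}+\tfrac16{\cal R}FK\big)[M]\nonumber\\
&\qquad+\big(-F_{;m}(\tfrac12\Pi_D+\tfrac16\Pi_N)K
-F(\tfrac12\Pi_D+\tfrac16\Pi_N)K_{;m}\nonumber\\
&\qquad\qquad+LF(\tfrac13\Pi_D+\tfrac15\Pi_N)K
+\tfrac13FSK\big)[\partial M]\Big\}. \label{t4}
\end{align}
The coefficient $a_4$ with matrix valued smearing and mixed conditions was
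computed in \cite{MV} for $L_{ij}=S=0$. We need the terms with $L$ and $S$
as well, so we give a derivation.

The operator $\cal D$ of (\ref{tri}) is now of Laplace type. Its
connection and boundary conditions are block diagonal, and $K$ is the
off-diagonal block of its endomorphism $\cal E$. The volume terms come
from the off-diagonal blocks of the standard densities $\cal E$ and
$\frac12{\cal E}^2+\frac16{\cal E}_{;\mu\mu}+\frac16{\cal R}{\cal E}$,
after one integration by parts.

By invariance theory \cite{Gil,BG}, the boundary density of $\tau_n$ is a
universal invariant polynomial of weight $n-1$. Its coefficients depend on
$m$ only through the power of $4\pi$. It is bilinear in $F$ and $K$, and
$K$ has weight two. So $\tau_3$ contains no further factor except a
projector. The coefficient $\tau_4$ contains one more factor of weight one
with no free tangential index, that is, a normal derivative, $L$ or $S$.
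Only the displayed structures can occur, and scalar examples fix their
coefficients.

For the terms with $\Pi_D$ take $P=Q$. Then $T$ is the part of
$\Tr(Fe^{-t(Q-K)})$ linear in $K$. The Dirichlet formulas of \cite{BG}
give $-\frac14FK$ in $\tau_3$. In $\tau_4$ they give
$-\frac13FK_{;m}-\frac12F_{;m}K+\frac13LFK$ on the boundary. Integrating
the volume term $\frac16FK_{;\mu\mu}$ by parts adds $-\frac16FK_{;m}$.

For the terms with $\Pi_N$ let $P$ and $Q$ be the scalar Laplacian with
Robin and Dirichlet conditions respectively. Then $T$ is symmetric in $F$
and $K$, and its Laplace transform is $\Tr(FR_1KR_0)$. On the half-line
with $S=0$ and $\kappa=\sqrt\lambda$, the resolvent kernels are
$(e^{-\kappa\vert x-y\vert}\pm e^{-\kappa(x+y)})/2\kappa$. For $K=1$ and
compactly supported $F$,
\[
\Tr(FR_1R_0)=\int_0^\infty F\,\frac{1-e^{-2\kappa x}}{4\kappa^3}\,dx
=\frac{\int F\,dx}{4\kappa^3}-\frac{F(0)}{8\kappa^4}
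-\frac{F'(0)}{16\kappa^5}+O(\kappa^{-6}).
\]
Since $\kappa^{-2p}$ is the transform of $t^{p-1}/\Gamma(p)$, this gives
the coefficients $-\frac18$ in (\ref{t3}) and $-\frac16$ in (\ref{t4}).

It remains to find the coefficients of $L$ and $S$. Take the unit disc
with constant $S$ and $F=K=1$. In the sector with angular momentum $l$,
the operator $R_1-R_0$ has rank one and trace
$\partial_\lambda\ln(\nu_l-S)$, where
$\nu_l=\sqrt\lambda\,I_l'(\sqrt\lambda)/I_l(\sqrt\lambda)$. Therefore
\begin{equation}
\Tr(R_1R_0)=\tfrac12\Tr(R_1^2+R_0^2)
-\tfrac12\sum_l[\partial_\lambda\ln(\nu_l-S)]^2 . \label{disc}
\end{equation}
Put $\kappa^2=l^2+\lambda$. The uniform expansion of the Bessel functions,
which may be differentiated, gives
$\nu_l=\kappa-\lambda/(2\kappa^2)+O(\kappa^{-1})$. Hence
\[
[\partial_\lambda\ln(\nu_l-S)]^2=\frac1{4\kappa^4}
+\frac{2S+1}{4\kappa^5}-\frac{3l^2}{4\kappa^7}+O(\kappa^{-6}).
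\]
By Poisson summation, the sum over $l$ is
$\frac\pi8\lambda^{-3/2}+(\frac23S+\frac2{15})\lambda^{-2}
+O(\lambda^{-5/2})$. By (\ref{a2}), the coefficient of $\lambda^{-2}$ in
the first term of (\ref{disc}) is $\frac16+\frac12S$. So
$\tau_4=\frac12(\frac15+\frac13S)$. On the unit disc $L=1$ and
$(4\pi)^{-1}[\partial M]=\frac12$, which gives the coefficients $\frac15$
and $\frac13$ in (\ref{t4}).

\end{document}
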